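\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.9cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Out}{\mathrm{Out}}

\title{Planar Drawings with One Bend per Edge,\\ Large Angles and Polynomial Area}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every planar graph of maximum degree $\Delta\ge4$ has a planar drawing with
one bend per edge on $\Delta-1$ equally spaced slopes, but the known
construction may use super-polynomial area. Angelini, Bekos, Liotta and
Montecchiani asked whether such area is unavoidable for one-bend drawings with
few slopes and good angular resolution. We prove that it is, and we locate the
threshold. For every $\Delta\ge8$ there are triangulations of maximum degree
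$\Delta$ that require exponential area on every fixed set of fewer than
$3\Delta-6$ slopes. They also require exponential area at every fixed angular
resolution above $\pi/(3\Delta-6)$, however many slopes are used. Both bounds
are exact: any set of $3\Delta-6$ slopes suffices to draw all triangulations
of maximum degree $\Delta$ in quadratic area. For arbitrary planar graphs, any
set of $3\Delta-3$ slopes suffices.
\end{abstract}

%=================================================================
\section{Motivation}
%=================================================================

A schematic drawing of a network should have few bends, few slopes and large
angles, and it should fit in a small area. For planar graphs the first three
goals are compatible. Bekos, Gronemann, Kaufmann and Krug~\cite{BGKK} showed
that one bend per edge and the four octilinear slopes suffice up to degree
five. Angelini, Bekos, Liotta and Montecchiani~\cite{ABLM} extended their
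method to every maximum degree $\Delta\ge4$, using $\Delta-1$ equally spaced
slopes. Their drawings can be very large, and they asked whether
super-polynomial area is unavoidable for one-bend planar drawings with few
slopes and good angular resolution.

In this paper we answer this question for every $\Delta\ge8$, and we determine
how few slopes are too few. With $3\Delta-6$ slopes, chosen arbitrarily, every
triangulation has a one-bend drawing in quadratic area, and three more slopes
suffice for all planar graphs (Section~\ref{sec:upper}). With fewer than
$3\Delta-6$ fixed slopes, some triangulations require exponential area
(Section~\ref{sec:lower}). The same jump from quadratic to exponential area
occurs at angular resolution $\pi/(3\Delta-6)$, even if the number of slopes
is unrestricted. If the slopes may depend on the number $n$ of vertices, then
polynomial area with fewer than $3\Delta-6$ slopes forces angles of size
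$n^{-\Omega(1)}$. Once such angles are accepted, $3\lceil\Delta/2\rceil$
slopes suffice (Section~\ref{sec:note}).

Our lower bound uses segments that resemble the \emph{cut} of~\cite{BGKK}, a curve that crosses only
horizontal segments and along which a drawing can be stretched. There, the
ports of the vertices are assigned so that cuts exist. Here,
in a drawing of small area, cuts that cross only nearly parallel
segments must exist. Each of them takes a port from almost every vertex along
it, and three directions of cuts leave so little freedom that the angles of
the drawing are determined. The matching construction gives every inner edge
that bends a segment in one of three directions.

%=================================================================
\section{Related Work}
%=================================================================

Keszegh, Pach and P\'alv\"olgyi~\cite{KPP} proved that $2\Delta$ slopes
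suffice for one-bend planar drawings and that $\frac34(\Delta-1)$ may be
needed. Knauer and Walczak~\cite{KW} reduced the upper bound to
$\Delta+\lceil\Delta/2\rceil-1$. Both constructions use bundles of almost
parallel slopes, and hence tiny angles. The bound $\Delta-1$ of~\cite{ABLM} is
the best known. None of these three results gives a polynomial bound on the
area.

The closest work is by Bekos, Katsanou, Kindermann and Pavlidi~\cite{BKKP}.
They obtain one-bend drawings on an $O(\Delta n^2)\times O(\Delta n^3)$ grid,
with $3\Delta-8$ slopes for triconnected planar graphs and
$\lceil\frac92\Delta\rceil+1$ slopes for all planar graphs. Their slopes depend
on $n$, and the angles between them tend to zero as $n$ grows.
Theorem~\ref{thm:quant} shows that such a decay cannot be avoided with
$3\Delta-8$ slopes. Theorems~\ref{thm:general} and~\ref{thm:small} lower their
slope counts, although our grids are polynomial only for fixed $\Delta$.

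If the number of slopes is unrestricted, one bend per edge allows angular
resolution $\Omega(1/\Delta)$ in quadratic area~\cite{CDGK}. Duncan and
Kobourov~\cite{DK} achieve $1/(2\Delta)$ on a small grid. Trade-offs with more
bends are studied in~\cite{DM,GM}. For \emph{straight-line} drawings, Garg and
Tamassia~\cite{GT} showed that good angular resolution can force exponential
area. We know of no earlier result of this kind for planar graphs drawn with
one bend per edge and a freely chosen embedding.

We borrow three ideas. Our vertices are placed as by
Schnyder~\cite{Schnyder}, and routing edges through the empty regions of his
drawing is in the spirit of geodesic embeddings~\cite{Felsner}. Nested
triangles are the customary source of area lower bounds. Finally, counting
slopes in the three angles of a triangle gives the lower bound $3\Delta-6$ for
straight-line drawings in~\cite{KPP}. A bend per edge defeats that count, and
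our main task is to show that small area restores it.

%=================================================================
\section{Preliminaries}
%=================================================================

Graphs are simple and have $n\ge3$ vertices. A \emph{triangulation} is a
maximal planar graph. A \emph{one-bend drawing} is a planar drawing in which
every edge consists of at most two segments. It is \emph{on} a set $S$ of
slopes if all its segments have slopes in $S$. A \emph{port} of a vertex is a
ray from it with a slope in $S$. The \emph{angular resolution} is the smallest
angle between two segments at a common vertex.

\begin{definition}[Size]
The \emph{size} of a drawing is its diameter divided by the smallest distance
between two vertices.
\end{definition}

A drawing of size $O(n)$ fits in area $O(n^2)$ with its vertices at least one
unit apart. Conversely, a drawing with its vertices on a $W\times H$ grid has
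size at most $W+H$, so exponential size implies exponential area.

We use the following theorem of Schnyder~\cite{Schnyder}. Let $T$ be a plane
triangulation with outer vertices $a_1,a_2,a_3$, and let $N=2n-5$. In linear
time one can orient the inner edges, color them $1,2,3$, and give each vertex
$v$ non-negative integer coordinates $(v_1,v_2,v_3)$ with sum $N$, so that the
$i$-th coordinate of $a_i$ is $N$ and the following hold.
\begin{enumerate}
\item[(S1)] Each inner vertex has exactly one outgoing edge of each color.
The inner edges at $a_i$ are incoming and have color $i$.
\item[(S2)] If $u\to v$ has color $i$, then $v_j<u_j$ for both $j\ne i$, and
hence $v_i>u_i$.
\item[(S3)] For each edge $uv$ and each vertex $w\notin\{u,v\}$, there is an
$i$ with $w_i>\max(u_i,v_i)$.
\end{enumerate}
We view these coordinates as points of the unit triangular lattice, lying in
an equilateral triangle of side $N$. The straight-line drawing on these points
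is planar. The three lattice lines through a vertex $v$ bound six closed
\emph{sectors} of angle $\pi/3$, which are alternately \emph{in-sectors} and
\emph{out-sectors}:
\[
\In_i(v)=\{x: x_j\ge v_j \text{ for both } j\ne i\},\qquad
\Out_i(v)=\{x: x_j\le v_j \text{ for both } j\ne i\}.
\]
The \emph{box} of an edge $u\to v$ of color $i$ is $\Out_i(u)\cap\In_i(v)$. By
(S2) it is a non-degenerate parallelogram with opposite corners $u$ and $v$.
Each coordinate of a point of the box lies between the corresponding
coordinates of $u$ and $v$. In $\In_i(v)$ we use the two differences
$x_j-v_j$, $j\neq i$, as \emph{local coordinates}. If $u$ has local
coordinates $(a,b)$, then the box is $[0,a]\times[0,b]$.

\begin{lemma}\label{lem:box}
The box of an edge contains no third vertex, and two inner edges without a
common endpoint have disjoint boxes. If $u\to v$ and $u'\to v$ are distinct
edges of the same color, then each of $u,u'$ exceeds the other in one local
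coordinate.
\end{lemma}
\begin{proof}
The first claim follows from (S3). Let $uv$ and $wz$ be disjoint edges. Let
$I$ be the set of indices $i$ with $\max(w_i,z_i)>\max(u_i,v_i)$, and let $J$
be the set of indices with the reverse strict inequality. These sets are
disjoint, and by (S3) they are non-empty. So one of them is a singleton, say
$I=\{i\}$. Applying (S3) to $w$ and to $z$ gives
$\min(w_i,z_i)>\max(u_i,v_i)$, so the boxes are disjoint.

For the last claim, let $i$ be the common color. By (S3), $u'$ exceeds both
$u$ and $v$ in some coordinate. This is not the $i$-th one, since $v_i>u'_i$.
The same holds with $u$ and $u'$ exchanged.
\end{proof}

%=================================================================
\section{Drawings in Quadratic Area}\label{sec:upper}
%=================================================================

Let $S$ be any set of $3k$ slopes. Select every $k$-th slope in cyclic order,
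and apply a linear map that takes the three selected slopes to those of the
lattice. We undo this map at the end. Every sector now has two \emph{boundary
ports} and $k-1$ \emph{interior ports}. We treat triangulations first and then
arbitrary planar graphs.

\subsection{The Triangulated Case}

Let $G$ be a triangulation of maximum degree at most $\Delta$, where
$\Delta\ge3$, and let $k=\Delta-2$. We place the vertices as above. By (S1),
an inner vertex has at most $\Delta-3=k-1$ incoming edges. In each of its
in-sectors we give the incoming edges distinct interior ports, in the angular
order of their tails. An outer vertex has at most $k$ incoming edges, and we
do the same using all $k+1$ ports of its in-sector.

An inner edge $u\to v$ is drawn inside its box. It starts at $v$, follows its
port to the last point in the box, and then runs along a side of the box to
$u$. If the port passes through $u$, the edge is straight. Otherwise it has
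one bend, and its segment at $u$ has a lattice slope.

An outer edge is drawn outside the triangle $a_1a_2a_3$. At each end it uses
the first port that lies beyond the corresponding side. These two ports make
angles of at most $\pi/3$ with the side, so they meet in the equilateral
triangle erected on it. Hence the outer edges cross nothing.

\begin{lemma}\label{lem:route}
Let $e$ and $f$ be inner edges with a common endpoint $v$, routed as above. If
they lie in the same in-sector of $v$, assume that their ports are distinct
and ordered like their tails. Then $e$ and $f$ meet only in $v$, unless they
leave $v$ through the same boundary port.
\end{lemma}
\begin{proof}
Each of the two edges stays in one sector of $v$. Apart from $v$, it meets the
boundary of that sector only if it leaves $v$ through a boundary port, and
then only on that port. This settles the case of different sectors.

Otherwise both edges are incoming. By Lemma~\ref{lem:box} we may assume that
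the tails of $e$ and $f$ have local coordinates $(a,b)$ and $(a',b')$ with
$a>a'$ and $b<b'$. Their ports have slopes $t<t'$ in $[0,\infty]$. Suppose
that $(x,y)\ne(0,0)$ is a common point. As $x\le a'<a$, this point lies either
on the port of $e$, or on the top side of the box of $e$ and to the right of
that port. So $y/x\le t$. Symmetrically, $y\le b<b'$ gives $y/x\ge t'$, a
contradiction.
\end{proof}

\begin{theorem}\label{thm:tri}
Let $\Delta\ge3$ and let $S$ be any set of $3\Delta-6$ slopes. Every
triangulation of maximum degree at most $\Delta$ has a one-bend drawing on $S$
of size $O(n)$, computable in $O(n)$ time. If the slopes are rational, all
vertices and bends can be placed on an $O(n)\times O(n)$ integer grid. The
constants in the size and grid bounds depend only on $S$.
\end{theorem}
\begin{proof}
No boundary port of an inner vertex is used by an incoming edge, and outer
vertices have no outgoing edges. So the drawing is planar by
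Lemmas~\ref{lem:box} and~\ref{lem:route}. It lies in a triangle of side $2N$.
The angular order of the tails is given by the embedding, so no sorting is
needed.

If the slopes are rational, we can choose the linear map so that the vertices
return to integer points. Each bend is the intersection of two lines through
integer points with slopes in $S$. Choose an integer direction vector for each
slope. Scaling by the product of their pairwise determinants makes all bends
integral.
\end{proof}

If $S$ is equally spaced, the linear map is a rotation. The constant in the
size bound is then absolute, and the angular resolution is at least
$\pi/(3\Delta-6)$. The angles at the bends are at least $\pi/3$.

\subsection{The General Case}

Let $G$ be any planar graph of maximum degree at most $\Delta$, where
$\Delta\ge2$, and let $k=\Delta-1$. We add dummy edges to obtain a
triangulation and place its vertices as before. The degrees may grow, but
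dummy edges are not drawn and receive no ports.

Call a boundary port of an in-sector \emph{reserved} if the out-sector on its
other side contains an outgoing edge of $G$. If an in-sector has $r$ reserved
ports, then it contains at most $\Delta-r$ incoming edges of $G$, and it has
$k+1-r=\Delta-r$ ports that are not reserved. We assign these ports in angular
order and route all edges as before.

\begin{theorem}\label{thm:general}
Let $\Delta\ge2$ and let $S$ be any set of $3\Delta-3$ slopes. The conclusions
of Theorem~\ref{thm:tri} hold for every planar graph of maximum degree at most
$\Delta$. In particular, every such graph has a one-bend drawing of size
$O(n)$ with angular resolution at least $\pi/(3\Delta-3)$.
\end{theorem}
\begin{proof}
An outgoing edge uses either an interior port of its out-sector or a reserved
port. So no port is used twice, and the proof of Theorem~\ref{thm:tri}
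applies.
\end{proof}

%=================================================================
\section{Drawings That Require Exponential Area}\label{sec:lower}
%=================================================================

Throughout this section $\Delta\ge8$ is fixed. We describe a family of nested
triangles and examine a stretch of it in which the triangles hardly grow. We
find cuts in this stretch, and then count the ports that they take.

\subsection{The Graphs}

Start with a triangle $x_{-2}x_{-1}x_0$ whose vertices have labels $A,B,C$.
Label further vertices $x_1,\dots,x_{15q}$ by $q$ repetitions of the word
\[
AABCA\;\;BBCAB\;\;CCABC .
\]
The \emph{ring} $R_j$ consists of the last vertex of each label among
$x_{-2},\dots,x_j$. For $j=1,\dots,15q$, place $x_j$ inside $R_{j-1}$ and join
it to the three vertices of $R_{j-1}$. Thus $R_j$ is a triangle, obtained from
$R_{j-1}$ by replacing the vertex that has the label of $x_j$. We call the
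resulting triangulation the \emph{skeleton}. For $j\ge1$, the degree of $x_j$
in it is at most $4,6,6,7,7$ when $j\equiv1,2,3,4,0\pmod5$, respectively.

A vertex $v=x_j$ with $j\equiv1\pmod5$ is \emph{heavy}. Its neighbors in the
skeleton are $u=x_{j-3}$, $w=x_{j+1}$ and $\{y,z\}=\{x_{j-2},x_{j-1}\}$, and
\begin{equation}\label{eq:heavy}
R_{j-1}=uyz,\qquad R_j=vyz,\qquad R_{j+1}=wyz .
\end{equation}
Let $r=\Delta-4$. In the face $v\,w\,x_{j-2}$, add a path
$w,g_1,\dots,g_r,x_{j-2}$ and join every $g_i$ to $v$. Triangulate the
remaining face by the zigzag $wg_r,\ g_rg_1,\ g_1g_{r-1},\dots$ This adds two
edges at $w$ and one at $x_{j-2}$, and every $g_i$ has degree at most five.
Now $v$ has degree $\Delta$, and $\Delta-3$ of its edges lie inside $R_j$.

Doing this for all heavy vertices yields the \emph{tube} $T_q$. The vertices
of $R_0$ have degree at most six in it, and all other vertices that are not
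heavy have degree at most eight. Take two copies of $T_q$ and join their rings
$R_0$ by six edges, as in an octahedron. The result $G_q$ is a triangulation
of maximum degree $\Delta$ with $n=\Theta(q)$ vertices. Its embedding is
unique up to reflection and the choice of the outer face. Hence every planar
drawing of $G_q$ contains a drawing of $T_q$ with outer face $R_0$.

For a drawn ring $R$, let $p(R)$ be the perimeter of its convex hull and let
$a(R)$ be the area that it encloses. We measure $R$ by
\[
\Phi(R)=p(R)^2+a(R).
\]
Both terms are non-increasing from $R_0$ inward.

\subsection{The Cuts}

Fix $\alpha>0$. In this subsection and the next, $\Gamma_1,\Gamma_2,\dots$ are
one-bend drawings of $T_7$ with outer face $R_0$ and angular resolution at
least $\alpha$, such that
\begin{equation}\label{eq:slow}
\Phi(R_0)/\Phi(R_{105})\longrightarrow1 .
\end{equation}
We pass to subsequences freely, and all statements about $\Gamma_t$ are meant
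for large $t$.

Give every straight edge an artificial bend at its midpoint. Each edge then
consists of two \emph{half-edges}, each joining a vertex, its \emph{owner}, to
the bend. The vertices and bends of the skeleton are its \emph{nodes}. Scale
and translate so that $p(R_0)=1$ and $x_0$ is the origin. We may assume that
all nodes converge, and that the direction of every half-edge of $T_7$
converges. Two half-edges with the same owner have limit directions at least
$\alpha$ apart. A node is \emph{at} a point if it converges to that point.

By~\eqref{eq:slow}, $p(R_{105})\to1$, and the area of the closed region $W_t$
between $R_0$ and $R_{105}$ tends to zero. The convex hulls of $R_0$ and
$R_{105}$ converge to nested convex sets of perimeter one, where the perimeter
of a segment is twice its length. By Cauchy's perimeter formula the two limits
are the same set $K$. It is a segment or a convex polygon, and it contains the
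limits of all nodes. If $K$ is a segment, call its two ends \emph{corners}.
Otherwise choose any three vertices of $K$ as corners.

For each corner $c$, fix a line $\ell_c$ that strictly separates $c$ from all
other limits of nodes. A half-edge of the skeleton crosses $\ell_c$ if and
only if exactly one of its two ends is at $c$. The ring $R_{105}$ has nodes on
both sides of $\ell_c$, so it crosses $\ell_c$ at least twice. From the first
crossing along $\ell_c$, walk backward until $R_0$ is met. From the last
crossing, walk forward until $R_0$ is met. This gives two disjoint closed
segments $\gamma_c,\gamma_c'\subset W_t$, the \emph{cuts} at $c$. Each of them
crosses every ring. There are at most six cuts in total. We may assume that
their endpoints converge and that the set of half-edges crossing each cut does
not depend on $t$. From now on, only edges of the skeleton count as crossing a
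line or a cut.

\begin{lemma}\label{lem:own}
Let $c$ be a corner and $\gamma$ a cut at $c$.
\begin{enumerate}
\item[(a)] A vertex that is not at $c$ owns at most one half-edge crossing
$\ell_c$.
\item[(b)] The cut $\gamma$ converges to a single point.
\item[(c)] Every vertex owns at most one half-edge crossing $\gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The bend of such a half-edge is at $c$, so its limit direction points to
$c$. Two half-edges with the same owner cannot both do so.

(b) The limits of $R_0$ and $R_{105}$ meet $\ell_c$ in finitely many points.
If the limit of $\gamma$ had positive length, some point of it would be the
center of a fixed disk that avoids both rings for all large $t$. This disk
meets $\gamma\subset W_t$ and avoids the boundary of $W_t$, so it lies in
$W_t$. This is impossible, since the area of $W_t$ tends to zero.

(c) The limit of the vertex is not on $\ell_c$. By (b), the limit direction of
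any such half-edge points to the limit point of $\gamma$, so there is at most
one.
\end{proof}

Let $X_\gamma$ be the graph formed by the edges that cross a cut $\gamma$. For
$i=0,\dots,6$, the $i$-th \emph{block} is the vertex set
$\{x_{15i-2},\dots,x_{15i+12}\}$. The blocks are disjoint. The $i$-th block
contains the rings $R_{15i},\dots,R_{15i+12}$, and in particular the
rings~\eqref{eq:heavy} for one heavy vertex of each label.

\begin{lemma}\label{lem:block}
There is a block $\mathcal B$ such that, for every cut $\gamma$, each vertex
of $X_\gamma$ in $\mathcal B$ owns a half-edge crossing $\gamma$, and
$X_\gamma$ has no cycle within $\mathcal B$.
\end{lemma}
\begin{proof}
Two edges crossed consecutively by $\gamma$ lie on a common face of the
skeleton, which is a triangle. So $X_\gamma$ is connected. Let $o$ be the
number of vertices that own a half-edge crossing $\gamma$. By
Lemma~\ref{lem:own}(c),
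\[
|V(X_\gamma)|-1\;\le\;|E(X_\gamma)|\;\le\;o\;\le\;|V(X_\gamma)| .
\]
Hence either $X_\gamma$ is a tree and at most one of its vertices is not such
an owner, or $X_\gamma$ has exactly one cycle and all its vertices are such
owners. In both cases $\gamma$ rules out at most one block. There are seven
blocks and at most six cuts.
\end{proof}

\subsection{The Ports}

We now show that the cuts place the vertices of $\mathcal B$ at the corners of
a triangle and determine two ports of each heavy vertex.

\begin{lemma}\label{lem:corners}
There are three corners, and every ring in $\mathcal B$ has one vertex at each
of them. Let $vyz$ be such a ring, with $v,y,z$ at the corners $c,c_y,c_z$.
One cut at $c$ crosses $vy$ and no other edge of the ring, and it converges to
a point of the segment $cc_y$. The other cut at $c$ crosses $vz$ and no other
edge of the ring, and it converges to a point of $cc_z$. The edge $yz$ does
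not cross $\ell_c$.
\end{lemma}
\begin{proof}
Let $R$ be a ring in $\mathcal B$ and let $c$ be a corner. Choose any edges
$e,e'$ of $R$ that cross $\gamma_c,\gamma'_c$, respectively. As $R$ is a
triangle, they have a common endpoint. By Lemma~\ref{lem:block}, every common
endpoint owns a half-edge crossing $\gamma_c$ and one crossing $\gamma_c'$.
These half-edges are distinct, because a segment crosses $\ell_c$ only once.
By Lemma~\ref{lem:own}(a),
\begin{equation}\label{eq:common}
\text{every common endpoint of $e$ and $e'$ is at $c$.}
\end{equation}
The two half-edges converge to segments of positive length in $K$ that start
at $c$ and have different directions. So $K$ is not a segment, and there are
three corners. Since $R$ has a vertex at each of them, it has exactly one at
each.

Write $R=vyz$ as in the statement. By~\eqref{eq:common}, every choice of
$e,e'$ satisfies $\{e,e'\}=\{vy,vz\}$. So one cut, say $\gamma_c$, crosses
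only $vy$, and the other crosses only $vz$. By Lemma~\ref{lem:block}, $y$ owns
a half-edge $h$ crossing $\gamma_c$. The bend of $h$ is at $c$, so $h$
converges to the segment $cc_y$. Therefore the limit point of $\gamma_c$ lies
on $cc_y$. The same argument applies to $z$ and $\gamma_c'$.

Finally, suppose that $yz$ crosses $\ell_c$. Then its bend is at $c$, and its
half-edge at $y$ crosses $\ell_c$. By Lemma~\ref{lem:own}(a) this half-edge is
$h$. So $\gamma_c$ crosses $yz$, a contradiction.
\end{proof}

Consecutive rings differ only in two vertices with the same label. Hence the
corner of a vertex of $\mathcal B$ is determined by its label, and there is a
heavy vertex of $\mathcal B$ at each corner. Let $D$ be the triangle spanned
by the three corners.

\begin{lemma}\label{lem:angle}
Let $v=x_j$ be a heavy vertex of $\mathcal B$ at the corner $c$. The two
half-edges of $R_j$ at $v$ converge in direction to the two sides of $D$ at
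$c$. The interior angle of $R_j$ at $v$ converges to the interior angle of $D$
at $c$.
\end{lemma}
\begin{proof}
Use the notation of~\eqref{eq:heavy}, and let $\gamma$ be the cut at $c$ whose
limit point lies on $cc_y$. Lemma~\ref{lem:corners}, applied to the three
rings in~\eqref{eq:heavy}, shows that $\gamma$ crosses $uy$, $vy$ and $wy$,
but not $vz$. It crosses neither $vu$ nor $vw$, since $X_\gamma$ would then
contain a triangle within $\mathcal B$. So $vy$ is the only edge at $v$ that
crosses $\gamma$. By Lemma~\ref{lem:block}, the half-edge of $vy$ owned by $v$
crosses $\gamma$, and hence its limit direction is that of $cc_y$. The same
holds for $vz$ and $cc_z$.

The bends of $vy$ and $vz$ thus lie beyond $\ell_c$, as does the whole edge
$yz$. On the side of $\ell_c$ that contains $c$, the ring $R_j$ consists of
just two segments from $v$ to $\ell_c$. They split this half-plane into a
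triangle and an unbounded region. The unbounded region is outside $R_j$, so
the triangle is inside. The interior angle at $v$ is therefore the convex one.
\end{proof}

\begin{lemma}\label{lem:count}
We have $\alpha\le\pi/(3\Delta-6)$, and infinitely many of the drawings
$\Gamma_t$ use at least $3\Delta-6$ slopes.
\end{lemma}
\begin{proof}
Each heavy vertex $x_j$ has $\Delta-3$ edges inside $R_j$. By
Lemma~\ref{lem:angle}, each angle of $D$ contains $\Delta-3$ limit directions
of half-edges, at least $\alpha$ apart from each other and from the two sides.
So each angle of $D$ is at least $(\Delta-2)\alpha$. The three angles sum to
$\pi$, which proves the first claim.

The slopes strictly inside the three angles of $D$ form three disjoint arcs,
and these arcs avoid the slopes of the sides. The slopes of the sides are also
limits of slopes of half-edges. This gives $3(\Delta-3)+3$ distinct limit
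slopes, and the corresponding half-edges have distinct slopes for large $t$.
\end{proof}

\subsection{The Area Bound}

Call a one-bend drawing \emph{$\alpha$-restricted} if its angular resolution
is at least $\alpha$ and, in addition, it uses fewer than $3\Delta-6$ slopes
or $\alpha>\pi/(3\Delta-6)$.

\begin{theorem}\label{thm:lower}
For every $\Delta\ge8$ and $\alpha>0$, every $\alpha$-restricted drawing of
the $n$-vertex triangulation $G_q$ has size $2^{\Omega(n)}$. The constant
depends only on $\Delta$ and $\alpha$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:count}, no sequence of $\alpha$-restricted drawings of $T_7$
with outer face $R_0$ satisfies~\eqref{eq:slow}. So there is a $\delta>0$ such
that $\Phi(R_0)\ge(1+\delta)\Phi(R_{105})$ in all such drawings.

Take an $\alpha$-restricted drawing of $G_q$, scaled so that the smallest
distance between vertices is one, and let $d$ be its diameter. It contains a
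drawing of $T_q$ with outer face $R_0$. The part between $R_{105i}$ and
$R_{105(i+1)}$ is a copy of $T_7$. Every ring has $\Phi\ge4$, while
$\Phi(R_0)\le\pi^2d^2+\pi d^2/4\le11d^2$. Hence
\begin{equation}\label{eq:growth}
11\,d^2\;\ge\;4\,(1+\delta)^{\lfloor q/7\rfloor},
\end{equation}
and $q=\Theta(n)$.
\end{proof}

A drawing on a fixed finite set of slopes has angular resolution at least the
smallest angle between two of them. Theorems~\ref{thm:tri}
and~\ref{thm:lower} therefore give the exact threshold.

\begin{corollary}\label{cor:threshold}
Let $\Delta\ge8$, and consider one-bend drawings of triangulations of maximum
degree $\Delta$. On a fixed set $S$ of slopes, quadratic area suffices if
$|S|\ge3\Delta-6$, and exponential area is required in the worst case
otherwise. At a fixed angular resolution $\alpha$, quadratic area suffices if
$\alpha\le\pi/(3\Delta-6)$, and exponential area is required in the worst case
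otherwise.
\end{corollary}

In particular, the drawings of~\cite{ABLM} on $\Delta-1$ slopes cannot be
improved to polynomial area. The next theorem covers slopes that vary
with~$n$.

\begin{theorem}\label{thm:quant}
For every $\Delta\ge8$ there is an $\varepsilon>0$ such that one-bend drawings
of the graphs $G_q$ with polynomial size and fewer than $3\Delta-6$ slopes
have angular resolution $O(n^{-\varepsilon})$.
\end{theorem}
\begin{proof}
For $0<\alpha<\pi/2$, consider the one-bend drawings of $T_7$ with outer face
$R_0$, fewer than $3\Delta-6$ slopes, and angular resolution at least
$\alpha$. Let $\delta(\alpha)$ be the infimum of $\Phi(R_0)/\Phi(R_{105})-1$
over them, truncated at $1$. This function is non-decreasing, and it is
positive by Lemma~\ref{lem:count}.

The conditions on the drawing, and the function $\Phi$, are semi-algebraic in
$\sin\alpha$ and the coordinates of the finitely many vertices and bends. By
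the Tarski--Seidenberg theorem, $1/\delta$ is a semi-algebraic function of
$1/\sin\alpha$. A semi-algebraic function of one variable is bounded by a
power of that variable near infinity~\cite[Section~2.6]{BCR}. So there is a
$C\geq1$, depending only on $\Delta$, with $\delta(\alpha)\ge\alpha^C$ for all
small $\alpha$. If the size is polynomial, then~\eqref{eq:growth} gives
$\delta(\alpha)=O(\log n/n)$. The claim follows with $\varepsilon=1/(2C)$.
\end{proof}

%=================================================================
\section{A Note on Drawings with Small Angles}\label{sec:note}
%=================================================================

The angular resolution cannot be omitted from Theorem~\ref{thm:lower}. We show
this by combining the drawing of Section~\ref{sec:upper} with bundles of
almost parallel slopes, as used in~\cite{KPP,KW}. The number of slopes is
essentially that of~\cite{KW}. What we add is the bound on the area.

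\begin{theorem}\label{thm:small}
Every planar graph of maximum degree $\Delta\geq1$ has a one-bend drawing of
size $O(n)$ with $3\lceil\Delta/2\rceil$ slopes and angular resolution
$\Omega(1/(\Delta n))$. For fixed $\Delta$, such a drawing can be scaled so
that all vertices and bends lie on an integer grid of polynomial size.
\end{theorem}
\begin{proof}
Let $m=\lceil\Delta/2\rceil$. Extend the graph by dummy edges and three new
outer vertices to a triangulation, and place the vertices as before.

We first construct an \emph{ideal} drawing, in which edges may overlap.
Consider an in-sector with $r$ reserved boundary ports. It has at most $2m-r$
incoming edges. Split them in angular order into two groups, one for each
boundary port, so that a reserved port receives at most $m-1$ edges and any
other at most $m$. Route every edge along two sides of its box accordingly.
Each of the six lattice rays at a vertex now carries at most $m$ half-edges,
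at most one of which is outgoing.

Replace each lattice slope by $m$ slopes within an angle $c/n$ of it, spaced
$\Omega(1/(mn))$ apart, where $c$ is a small constant. On each lattice ray,
assign the $m$ resulting ports in order, starting on the side of the
in-sector. The incoming edges come first, by increasing length of their
half-edge on the ray, and the outgoing edge comes last. Redraw every edge with
its two new ports. For small $c$, every bend moves by less than $1/4$.

Disjoint segments of the ideal drawing are at least $\sqrt3/2$ apart, so they
remain disjoint. Half-edges with the same owner now have distinct ports. By
Lemmas~\ref{lem:box} and~\ref{lem:route}, it remains to check two edges $e,f$
that leave a vertex $v$ along the same lattice ray. Let $e$ come first, so
that $e$ is incoming. Seen from $v$, all of $e$ lies on its port or on the
in-sector side of it. In particular, $e$ meets the half-edge of $f$ at $v$
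only in $v$. If $f$ is outgoing, all of $f$ lies on its port or on the
out-sector side of it, so $f$ meets $e$ only in $v$. If $f$ is incoming, its
half-edge at $v$ is longer than that of $e$. Its other half-edge is then
disjoint from $e$ already in the ideal drawing. Thus the drawing is planar.

Finally, map the triangular lattice to $\mathbb Z^2$, which changes sizes and
angles by a bounded factor. The slopes can be chosen with integer direction
vectors of length $O(\Delta n)$. Scaling by the product of their $O(\Delta^2)$
pairwise determinants makes all bends integral.
\end{proof}

%=================================================================
\section{Conclusions}
%=================================================================

For $\Delta\ge8$, exponential area is unavoidable in one-bend planar drawings
with good angular resolution and fewer than $3\Delta-6$ slopes. For
triangulations this threshold is exact, and quadratic area suffices as soon as
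it is reached. The following questions remain open.

\begin{itemize}
\item For arbitrary planar graphs the threshold lies between $3\Delta-6$ and
$3\Delta-3$. What is its exact value?
\item What happens for $\Delta\le7$? In particular, our graphs do not decide
the question of~\cite{BGKK} on octilinear drawings of maximum degree five.
\item If small angles are allowed, is polynomial area possible with
$(3/2-\varepsilon)\Delta$ slopes?
\item Without any bound on the area, the number of slopes needed still lies
between $\frac34(\Delta-1)$ and $\Delta-1$. Which end is correct?
\end{itemize}

\end{document}
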